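\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{claim}[thr]{Claim}

\title{A short proof for line subgraphs of diameter at most $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie, Cames van Batenburg, de Joannis de Verclos and Kang proved that, in a graph of maximum degree $\Delta$, at most $1.5\Delta^t$ edges can be pairwise within distance $t$ in the line graph. For $t\ge3$, this is the best known bound in the edge version of the degree--diameter problem, due to Erd\H{o}s and Ne\v{s}et\v{r}il. We give a short, self-contained proof, consisting of a greedy assignment and the inequality $a/b+b/a\ge2$. A few more lines recover the sharper bound for graphs with no cycle of length $2t+1$.
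\end{abstract}

\section{Introduction}\label{sec:intro}

Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{Erd88} asked how many edges force a graph of bounded degree to contain two edges that are far apart. In their notation, $h_t(\Delta)-1$ is the greatest possible number of edges in a graph of maximum degree at most $\Delta$ whose line graph has diameter at most $t$.

A breadth-first search from one edge gives $h_t(\Delta)\le 2\Delta^t$. The case $t=1$ is elementary. For $t=2$, Chung, Gy\'arf\'as, Tuza and Trotter~\cite{CGTT90} showed that $h_2(\Delta)\le\frac54\Delta^2+1$, which is exact for even $\Delta$. For larger $t$ the leading constant is unknown. Cames van Batenburg and Korsky~\cite{CaKo26} recently proved that $h_t(\Delta)\ge(1-o(1))\Delta^t$ for each fixed $t$, and Kumar, Mohar and Pragada~\cite{KMP26} that $h_3(\Delta)\ge(\frac{253}{225}-o(1))\Delta^3$. The best general upper bound is the main result of Cambie, Cames van Batenburg, de Joannis de Verclos and Kang~\cite{CCJK22}, and our purpose is to give it a simpler proof.

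\begin{thr}[\cite{CCJK22}]\label{thm:ht}
For all positive integers $t$ and $\Delta$, we have $h_t(\Delta)\le\frac32\Delta^t+1$.
\end{thr}

As in~\cite{CCJK22}, we work with a stronger formulation. Let $L(G)^t$ be the graph on $E(G)$ in which two edges are adjacent when their distance in the line graph $L(G)$ is at most $t$, and let $\omega$ denote the clique number. If $L(G)$ has diameter at most $t$, then all of $E(G)$ is a clique in $L(G)^t$. So Theorem~\ref{thm:ht} is a consequence of the following.

\begin{thr}[\cite{CCJK22}]\label{thm:clique}
If $t\ge1$ and $G$ has maximum degree at most $\Delta$, then $\omega(L(G)^t)\le\frac32\Delta^t$.
\end{thr}

\noindent
The case $t=2$ is due to \'Sleszy\'nska-Nowak~\cite{Sle16}. It was improved in~\cite{FaPo19,KMP26}, and a recent preprint~\cite{LQYS26} announces the optimal constant $\frac54$ in that case. For general $t$, Theorem~\ref{thm:clique} superseded a bound of $\frac74\Delta^t+O(\Delta^{t-1})$ by D\k{e}bski and \'Sleszy\'nska-Nowak~\cite{DeSl19}, and we know of no earlier proof other than the one in~\cite{CCJK22}.

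Our argument also yields the companion bound for graphs that have no cycle $C_{2t+1}$ as a subgraph.

\begin{thr}[\cite{CCJK22}]\label{thm:free}
If $t\ge1$ and $G$ is $C_{2t+1}$-free with maximum degree at most $\Delta$, then $\omega(L(G)^t)\le\sum_{i=1}^t\Delta(\Delta-1)^{i-1}\le\Delta^t$.
\end{thr}

Let us say what is borrowed and what is new. Rooting the count at a vertex of maximum degree $j$ in the clique goes back at least to~\cite{Sle16}. From~\cite{CCJK22} we take the idea of weighting a vertex $x$ by a number $w(x)$ of paths from the root, and the observation that $w(x)+w(y)\ge j$ for the clique edges $xy$ far from the root. The proof there then modifies an extremal graph to remove edges inside the breadth-first layers, splits the layers into several classes that are counted separately, and finishes with an inequality in five variables.

We replace all of this with one greedy step. Each path pays for at most one edge, and paths keep paying for as long as they can. An endpoint $x$ of an unpaid edge is then on at most $j-w(x)$ unpaid edges. (For $t=2$, a similar degree constraint is used in~\cite{Sle16}, where it holds because different paths reach $x$ along different edges. That reason fails for $t\ge3$.) The standard computation behind the ``friendship paradox'' now shows that the unpaid edges number at most half the paths.

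\subsection{Terminology and notation}

Graphs are finite and simple. We write $d(x,y)$ for distance in $G$, and $\deg_H(x)$ for the degree of $x$ in a subgraph $H$. Two edges of $G$ are \emph{close} if some endpoint of one is within distance $t-1$ of some endpoint of the other. Thus a set of edges is a clique in $L(G)^t$ exactly when its members are pairwise close.

At most $\Delta(\Delta-1)^{i-1}$ paths of length $i\ge1$ start at any given vertex. We put
\[
M=\sum_{i=1}^{t}\Delta(\Delta-1)^{i-1},
\]
and note that $M\le\Delta\bigl((\Delta-1)+1\bigr)^{t-1}=\Delta^t$ by the binomial theorem.

\section{Bounding $\omega(L(G)^t)$ for general $G$}\label{sec:general}

Theorem~\ref{thm:clique} follows by applying the next proposition to the subgraph $H$ formed by a largest clique of $L(G)^t$. The proposition is the local statement behind the theorem in~\cite{CCJK22}, in the exact form remarked upon there.

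\begin{prop}\label{prop:local}
Let $G$ have maximum degree at most $\Delta$, let $H$ be a subgraph of $G$ with maximum degree $j$, and let $v$ be a vertex with $\deg_H(v)=j$. If every edge of $H$ is close to each of the $j$ edges of $H$ at $v$, then
\[
|E(H)|\le M+\tfrac12\Delta(\Delta-1)^{t-1}\le\tfrac32\Delta^t.
\]
\end{prop}

\begin{proof}
For every path in $G$ that starts at $v$ and has length between $1$ and $t$, put one token on its last vertex. Let $w(x)$ be the number of tokens put on $x$. There are at most $M$ tokens in all. A token on $x$ may be spent to pay for one edge of $H$ incident with $x$, and no edge is paid for twice.

First pay for every edge $xy$ of $H$ that has an endpoint within distance $t-1$ of $v$. To do so, name its endpoints so that $d(v,x)\le d(v,y)$, extend a shortest $v$--$x$ path by $xy$, and spend the token of the resulting path. Different edges use different tokens, since each is the last edge of its path. Then, as long as some unpaid edge of $H$ has an unspent token on an endpoint, spend that token on it.

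Let $F$ be the graph formed by the edges that remain unpaid and their endpoints. Then $|E(H)|\le M+|E(F)|$, and every vertex of $F$ is at distance at least $t$ from $v$.

\begin{claim}\label{clm:degree}
If $xy\in E(F)$, then $\deg_F(x)\le j-w(x)\le w(y)$.
\end{claim}

\begin{proof}
All $w(x)$ tokens on $x$ were spent, as otherwise $xy$ would have been paid for. So $w(x)$ of the at most $j$ edges of $H$ at $x$ lie outside $F$, which is the first inequality.

Each of the $j$ edges $vu$ of $H$ is close to $xy$, and $d(v,x),d(v,y)\ge t$, so $u$ is within distance $t-1$ of $x$ or $y$. Hence $vu$ begins a walk of length at most $t$ from $v$ to $x$ or $y$. This walk must be a shortest path, so it puts a token on $x$ or $y$. Therefore $w(x)+w(y)\ge j$.
\end{proof}

Using $2\le a/b+b/a$, and then Claim~\ref{clm:degree} at both ends of each edge, we get
\[
2|E(F)|
\le\sum_{xy\in E(F)}\left(\frac{\deg_F(y)}{\deg_F(x)}+\frac{\deg_F(x)}{\deg_F(y)}\right)
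\le\sum_{xy\in E(F)}\left(\frac{w(x)}{\deg_F(x)}+\frac{w(y)}{\deg_F(y)}\right)
=\sum_{x\in V(F)}w(x).
\]
Only paths of length exactly $t$ put tokens on $V(F)$, so the last sum is at most $\Delta(\Delta-1)^{t-1}$.
\end{proof}

As observed in~\cite{CCJK22}, the first bound in Proposition~\ref{prop:local} is attained for even $\Delta$. For $t\ge2$, take the tree of height $t$ rooted at $v$ in which all leaves have depth $t$ and all other vertices have degree $\Delta$. Split its branches at $v$ into two groups of $\Delta/2$. Number the $(\Delta-1)^{t-1}$ leaves of each branch, and within each group identify the leaves that have the same number. Join the two resulting sets by a $\frac\Delta2$-regular bipartite graph. The graph $G=H$ so obtained satisfies the hypothesis and has $M+\frac12\Delta(\Delta-1)^{t-1}$ edges. Any improvement on the constant $\frac32$ must therefore use closeness between further pairs of edges.

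\section{Bounding $\omega(L(G)^t)$ for $C_{2t+1}$-free $G$}\label{sec:free}

Theorem~\ref{thm:free} follows in the same way from the next proposition, whose proof shows that every unpaid edge lies on a $C_{2t+1}$ through $v$.

\begin{prop}\label{prop:free}
Under the hypotheses of Proposition~\ref{prop:local}, if $G$ is $C_{2t+1}$-free, then $|E(H)|\le M$.
\end{prop}

\begin{proof}
Define $w$ and $F$ as before. It is enough to show that $F$ has no edges, so suppose that $xy\in E(F)$. Claim~\ref{clm:degree}, applied at both ends of $xy$, gives $1\le w(x)<j$.

As $w(x)\ge1$, there is a shortest $v$--$x$ path $P$, of length $t$. As $w(x)<j$, some edge $vu$ of $H$ begins no $v$--$x$ path of length $t$. By the proof of Claim~\ref{clm:degree}, this edge begins a shortest $v$--$y$ path $Q$, of length $t$. If $P$ and $Q$ shared a vertex $z\ne v$, then following $Q$ as far as $z$ and $P$ afterwards would give a shortest $v$--$x$ path beginning with $vu$, contrary to the choice of $u$. So $P$, $Q$ and $xy$ form a $C_{2t+1}$, a contradiction.
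\end{proof}

\end{document}
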